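\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times,cite}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bPhi}{\mathbf{\Phi}}

\begin{document}

\title{Classical Long-Range Dynamics of Lattice Fermions and Quantum Spins
from Single-Site Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
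\maketitle

\begin{abstract}
Bru and de Siqueira Pedra associated a self-consistent flow on the state
space with lattice systems having long-range, or mean-field, interactions,
and proved that it obeys forward and backward Liouville equations. Their
proof rests on Lieb-Robinson bounds for multi-commutators and assumes
exponentially decaying short-range interactions. We give a short,
self-contained proof. Its only locality input is one Gr\"{o}nwall estimate, in
the manner of Liggett, for the single-site oscillations of an observable. Both
Liouville equations then follow from one identity for increments along the
flow. The argument applies to every summable decay function. It also yields
the operator form of the backward equation, which the original work left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Classical equations of motion have long been known to emerge from quantum
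systems with mean-field interactions. Early instances are Haag's analysis
\cite{Haag} of the BCS model in 1962 and the work of Hepp and Lieb \cite{HL}
in 1973. For permutation-invariant quantum spins, B\'{o}na \cite{Bona}
developed a systematic Hamiltonian description in the late 1980s.

Permutation invariance rules out short-range interactions between different
sites. Bru and de Siqueira Pedra removed this restriction in \cite{BP,BPq},
using the framework of \cite{BP0}. In their theory a state evolves under a
short-range interaction which depends on the state itself. The central results
of \cite{BP} are that this self-consistency problem defines a flow
\cite[Theorem 6.5]{BP} and that the flow satisfies non-autonomous Liouville
equations \cite[Theorem 6.11]{BP}. The delicate point is the equation in the
initial time. It requires differentiating the flow with respect to the initial
state, and then applying an unbounded derivation to the resulting non-local
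observable.

The only proof known to us is the original one, a chain of thirteen statements
in \cite[Section 7]{BP}. It imports from \cite{BPLR} the Lieb-Robinson bounds
for multi-commutators and the backward equation for short-range dynamics
deduced from them. Dyson-type series are constructed for the derivative in the
state, for its image under a derivation and for the derivative in the initial
time, and are then compared.\medskip

In contrast, we estimate no multi-commutator and import no result on
infinite-volume dynamics. We work in the Banach space $\D$ of observables with
summable single-site oscillations. Short-range derivations are \emph{bounded}
from $\D$ to the CAR algebra, and short-range dynamics preserves $\D$. A
single linear Volterra equation then shows that a time-evolved polynomial $f$
on the state space satisfies an exact identity
\[
f(\upsilon)-f(\rho)=(\upsilon-\rho)\left(G(\rho,\upsilon)\right)
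\]
with $G$ continuous and $\D$-valued. Letting $\upsilon\to\rho$ along a segment
gives the differentiability of $f$. Letting $\upsilon\to\rho$ along the flow
gives the Liouville equations.\medskip

The tools themselves are not new. The oscillation norm and the estimate
(\ref{liggett}) are modeled on Liggett's construction of interacting particle
systems \cite[Chapter I, Section 3]{Liggett}, which was carried over to
quantum spins by Matsui \cite{Matsui} and by Majewski and Zegarlinski
\cite{MZ}. The maps $\mathbb{E}_x$ below are special cases of the conditional
expectations of Araki and Moriya \cite{AM}. For the use of conditional
expectations in fermion dynamics, together with Lieb-Robinson bounds, see
\cite{NSY} and the invariant spaces of localized observables in \cite{TWW}.
Factorizing increments is the device of Hadamard and Carath\'{e}odory, familiar
from ordinary differential equations \cite[Chapter V]{Hartman}. Deducing a
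backward equation from the flow property is the method of characteristics; see
\cite{BLPR} for a mean-field example. Our contribution is to combine them into
a direct proof of the following results:

\begin{itemize}
\item Theorem \ref{thm flow} solves the self-consistency equations. It
contains \cite[Theorem 6.5]{BP}.

\item Theorem \ref{thm main} establishes the non-autonomous classical dynamics
of \cite[Theorem 6.11]{BP}. Exponential decay is replaced with summability,
and the time derivatives exist uniformly on the whole state space.

\item Corollary \ref{cor} gives Liouville's equation for autonomous models,
as well as the backward equation in terms of generators, which is left open
after \cite[Theorem 6.11]{BP}.
\end{itemize}

\noindent Sections \ref{sec algebra} and \ref{sec short} introduce $\D$ and
construct the short-range dynamics. Sections \ref{sec long} and
\ref{sec functions} describe long-range models and functions on states. The
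theorems are stated in Section \ref{sec main} and proven in Section
\ref{sec proofs}. Section \ref{sec period} is an appendix on the choice of the
period entering the flow.

We treat fermions. For quantum spins, call every element even and let
$\mathbb{E}_x$ be the normalized partial trace at the site $x$. The proofs are
otherwise unchanged.

\begin{notation}\mbox{}\newline
\emph{(i)} $I$ always denotes a compact interval, of length $|I|>0$.
Inequalities between sequences indexed by $\Z^d$ are meant entry by
entry.\newline
\emph{(ii)} Let $Y,K$ be metric spaces, with $K$ compact, and let
$\mathcal{X}$ be a Banach space. We identify continuous maps
$Y\times K\to\mathcal{X}$ with continuous maps $Y\to C(K;\mathcal{X})$, the
last space carrying the supremum norm.
\end{notation}

\section{Algebraic Setting for Lattice Fermions\label{sec algebra}}

\subsection{The CAR Algebra and its States}

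Let $\mathcal{P}_f$ be the set of non-empty finite subsets of $\Z^d$ and put
$\Lambda_L\doteq\Z^d\cap[-L,L]^d$. Given a finite set $\mathrm{S}$, let $\U$ be
the CAR $C^*$-algebra with generators $a_{x,\mathrm{s}}$, $x\in\Z^d$,
$\mathrm{s}\in\mathrm{S}$, unit $\mathbf{1}$ and norm $\Vert\cdot\Vert$. The
generators with $x\in Z\in\mathcal{P}_f$ generate the subalgebra $\U_Z$, and
$\U_0\doteq\bigcup_Z\U_Z$ is dense in $\U$. Parity and translations are the
$*$-automorphisms given by $\sigma(a_{x,\mathrm{s}})=-a_{x,\mathrm{s}}$ and
$\alpha_y(a_{x,\mathrm{s}})=a_{x+y,\mathrm{s}}$. Elements fixed by $\sigma$
are called even. Even elements of $\U_Z$ commute with $\U_X$ if
$X\cap Z=\emptyset$.

The set $E$ of all states of $\U$ is convex, and it is compact and metrizable
in the weak$^*$ topology. Since states have norm one,
$(\rho,A)\mapsto\rho(A)$ is jointly continuous on $E\times\U$. For
$\vec\ell\in\mathbb{N}^d$, the set $E_{\vec\ell}$ of $\vec\ell$-periodic states
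consists of all $\rho\in E$ with $\rho\circ\alpha_y=\rho$ for
$y\in\ell_1\Z\times\cdots\times\ell_d\Z$.

\subsection{Single-Site Oscillations}

The Majorana elements at the site $x$ are
$a_{x,\mathrm{s}}+a_{x,\mathrm{s}}^*$ and
$i(a_{x,\mathrm{s}}-a_{x,\mathrm{s}}^*)$, $\mathrm{s}\in\mathrm{S}$. Majorana
elements are mutually anticommuting self-adjoint unitaries, and products of
distinct ones span $\U_0$. For such an element $c$, the $*$-automorphism
$\theta_c(A)\doteq c\,\sigma(A)\,c$ changes the sign of $c$ and fixes all the
others. Define
\[
\mathbb{E}_x\doteq\prod_{c\text{ at }x}\frac{\mathrm{id}+\theta_c}{2}\ ,\qquad
\Delta_x(A)\doteq\Vert A-\mathbb{E}_xA\Vert\ ,\qquad
\Delta(A)\doteq(\Delta_x(A))_{x\in\Z^d}\ .
\]
Thus $\mathbb{E}_x$ annihilates a product of distinct Majorana elements if one
factor sits at $x$, and fixes it otherwise. The maps $\mathbb{E}_x$ are
commuting contractions, and $\theta_c$ fixes $\U_Z$ point-wise when $c$ sits
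outside $Z$. Hence, for all $A\in\U$,
\begin{equation}
\Delta(\mathbb{E}_xA)\leq\Delta(A)\ ,\qquad
\mathbb{E}_x[B,A]=[B,\mathbb{E}_xA]\quad\text{if }B\in\U_Z,\ x\notin Z\ .
\label{Ex}
\end{equation}
An even $B\in\U_Z$ commutes with $(\prod_{y\in Z}\mathbb{E}_y)A$. By
telescoping, this element is at distance at most $\sum_{y\in Z}\Delta_y(A)$
from $A$. Therefore,
\begin{equation}
\Vert[B,A]\Vert\leq2\Vert B\Vert\sum_{y\in Z}\Delta_y(A)\ ,\qquad
A\in\U,\ B\in\U_Z\text{ even}\ .  \label{commutator}
\end{equation}

\begin{definition}[Observables with summable oscillations]\mbox{}\newline
$\D$ is the space of all $A\in\U$ with
$\Vert A\Vert_{\D}\doteq\Vert A\Vert+\sum_{x\in\Z^d}\Delta_x(A)<\infty$.
\end{definition}

\noindent It contains $\U_0$ and is complete, by Fatou's lemma. Dominated
convergence in $\ell^1\equiv\ell^1(\Z^d)$ gives
\begin{equation}
A_n\to A\text{ in }\U\ ,\quad\Delta(A_n)\leq w\in\ell^1
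\quad\Longrightarrow\quad
A_n\to A\text{ in }\D\ ,\quad\Delta(A)\leq w\ .  \label{dominated}
\end{equation}

\section{Systems with Short-Range Interactions\label{sec short}}

\subsection{Interactions and Derivations}

Fix a symmetric function $\F:\Z^d\times\Z^d\to(0,1]$ such that
\[
\F(x,x)=1\ ,\qquad\kappa\doteq\sup_y\sum_x\F(x,y)<\infty\ .
\]
Nothing else is assumed on $\F$. In particular, all decay functions of
\cite{BP} are allowed. Through $(\F w)_x\doteq\sum_y\F(x,y)w_y$, it acts on
$\ell^1$ and on $\ell^\infty$ as a positivity-preserving operator of norm at
most $\kappa$.

An interaction is a family $\Psi=(\Psi_Z)_{Z\in\mathcal{P}_f}$ of even elements
$\Psi_Z\in\U_Z$. Short-range interactions form the Banach space $\W$ defined by
the norm
\[
\Vert\Psi\Vert_{\W}\doteq\sup_{x,y\in\Z^d}\frac{1}{\F(x,y)}
\sum_{Z\supseteq\{x,y\}}\Vert\Psi_Z\Vert\ .
\]
We write $\Psi^*\doteq(\Psi_Z^*)_Z$ and
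$\W^{\R}\doteq\{\Psi\in\W:\Psi=\Psi^*\}$. The subspace $\W_1$ of
translation-invariant interactions is defined by
$\Psi_{Z+y}=\alpha_y(\Psi_Z)$ for all $Z$ and $y$.

Summing (\ref{commutator}) over all $Z$ containing a given site $x$ yields
\begin{equation}
\sum_{Z\ni x}\Vert[\Psi_Z,A]\Vert\leq2\Vert\Psi\Vert_{\W}\,(\F\Delta(A))_x\ ,
\qquad\Psi\in\W,\ A\in\U\ .  \label{basic}
\end{equation}
So, for $A\in\D$ and any $X\subseteq\Z^d$, the series
\[
\delta_X^\Psi A\doteq i\sum_{Z\subseteq X}[\Psi_Z,A]\ ,\qquad
\delta^\Psi\doteq\delta_{\Z^d}^\Psi\ ,
\]
converges absolutely, and for $X\subseteq Y\subseteq\Z^d$,
\begin{equation}
\Vert\delta_X^\Psi A\Vert\leq2\kappa\Vert\Psi\Vert_{\W}\Vert A\Vert_{\D}\ ,
\qquad\Vert\delta_Y^\Psi A-\delta_X^\Psi A\Vert\leq2\Vert\Psi\Vert_{\W}
\sum_{x\notin X}(\F\Delta(A))_x\ .  \label{bounded}
\end{equation}
In particular, $(\Psi,A)\mapsto\delta^\Psi A$ is a bounded bilinear map
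$\W\times\D\to\U$ and, as $L\to\infty$,
\begin{equation}
\Psi^L\to\Psi\text{ in }\W\ ,\quad A_L\to A\text{ in }\D
\quad\Longrightarrow\quad
\delta_{\Lambda_L}^{\Psi^L}A_L\to\delta^\Psi A\text{ in }\U\ .
\label{convergence}
\end{equation}

\subsection{Short-Range Dynamics}

For $M\geq0$, let $\mathcal{C}_{I,M}$ be the closed ball of radius $M$ around
zero in $C(I;\W^{\R})$. If $\Psi\in\mathcal{C}_{I,M}$ and $X\in\mathcal{P}_f$,
then $\delta_X^{\Psi(t)}$ is a norm-continuous family of bounded
$*$-derivations of $\U$. The Dyson series provides $*$-automorphisms
$\tau_{t,s}^{X,\Psi}$, norm-continuous in $(\Psi,s,t)$, with
$\tau_{s,s}^{X,\Psi}=\mathrm{id}$ and
\[
\partial_t\tau_{t,s}^{X,\Psi}=\tau_{t,s}^{X,\Psi}\delta_X^{\Psi(t)}\ ,\qquad
\partial_s\tau_{t,s}^{X,\Psi}=-\delta_X^{\Psi(s)}\tau_{t,s}^{X,\Psi}\ ,\qquad
\tau_{t,s}^{X,\Psi}=\tau_{r,s}^{X,\Psi}\tau_{t,r}^{X,\Psi}\ .
\]

\begin{proposition}[Short-range dynamics on $\D$]\label{prop short}
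\mbox{}\newline
\emph{(i)} As $X\uparrow\Z^d$, $\tau_{t,s}^{X,\Psi}$ converges strongly to a
$*$-automorphism $\tau_{t,s}^\Psi$ of $\U$, and
$\tau_{t,s}^\Psi=\tau_{r,s}^\Psi\tau_{t,r}^\Psi$. If $\Psi$ takes values in
$\W_1$, then $\tau_{t,s}^\Psi$ commutes with translations.\newline
\emph{(ii)} For $A\in\U$, the map $(\Psi,s,t)\mapsto\tau_{t,s}^\Psi A$ is
continuous from $\mathcal{C}_{I,M}\times I^2$ to $\U$. For $A\in\D$, it is
bounded and continuous with values in $\D$.\newline
\emph{(iii)} For $A\in\D$, $\Psi,\tilde\Psi\in\mathcal{C}_{I,M}$ and
$s,t\in I$,
\begin{equation}
\tau_{t,s}^{\tilde\Psi}A-\tau_{t,s}^\Psi A=\int_s^t\tau_{r,s}^{\tilde\Psi}\,
\delta^{\tilde\Psi(r)-\Psi(r)}\,\tau_{t,r}^\Psi A\ \dd r\ .  \label{duhamel}
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1:} Let $A\in\D$ and $A_r\doteq\tau_{t,r}^{X,\Psi}A$.
Differentiating $r\mapsto\tau_{r,s}^{X,\Psi}(A_r-\mathbb{E}_xA_r)$, we get
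\[
A_s-\mathbb{E}_xA_s=\tau_{t,s}^{X,\Psi}(A-\mathbb{E}_xA)
-\int_s^t\tau_{r,s}^{X,\Psi}\left(\mathbb{E}_x\delta_X^{\Psi(r)}
-\delta_X^{\Psi(r)}\mathbb{E}_x\right)A_r\ \dd r\ .
\]
By (\ref{Ex}), only the terms $\Psi(r)_Z$ with $Z\ni x$ contribute to the
integrand. Applying (\ref{basic}) to $A_r$ and to $\mathbb{E}_xA_r$ gives
\[
\Delta_x(A_s)\leq\Delta_x(A)
+4M\left\vert\int_s^t(\F\Delta(A_r))_x\,\dd r\right\vert\ .
\]
We iterate this inequality. The remainder after $n$ steps is at most
$2\Vert A\Vert(4M\kappa|I|)^n/n!$, whence
\begin{equation}
\Delta(\tau_{t,s}^{X,\Psi}A)\leq w\doteq\mathrm{e}^{4M|I|\F}\Delta(A)\in\ell^1\ .
\label{liggett}
\end{equation}
The sequence $w$ does not depend on $X,\Psi,s,t$.\medskip

\noindent\underline{Step 2:} For $X\subseteq Y$ in $\mathcal{P}_f$,
differentiation of $r\mapsto\tau_{r,s}^{Y,\tilde\Psi}A_r$ yields
\begin{equation}
\tau_{t,s}^{Y,\tilde\Psi}A-\tau_{t,s}^{X,\Psi}A=\int_s^t
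\tau_{r,s}^{Y,\tilde\Psi}\left(\delta_Y^{\tilde\Psi(r)}-\delta_X^{\Psi(r)}
\right)\tau_{t,r}^{X,\Psi}A\ \dd r\ .  \label{duhamel finite}
\end{equation}
For $\tilde\Psi=\Psi$, this has norm at most
$2M|I|\sum_{x\notin X}(\F w)_x$, by (\ref{bounded}). Hence
$\tau_{t,s}^{X,\Psi}A$ converges in $\U$, uniformly in $(\Psi,s,t)$. By density
the same holds for all $A\in\U$, which proves the first claim of (ii). The
limits are $*$-homomorphisms and inherit the cocycle identity, so
$\tau_{s,t}^\Psi$ is the inverse of $\tau_{t,s}^\Psi$. For $\W_1$-valued
$\Psi$, pass to the limit in
$\alpha_y\tau_{t,s}^{X,\Psi}=\tau_{t,s}^{X+y,\Psi}\alpha_y$. This proves (i).

For $A\in\D$, (\ref{dominated}) and (\ref{liggett}) show that
$\Delta(\tau_{t,s}^\Psi A)\leq w$ and
$\tau_{t,s}^{\Lambda_L,\Psi}A\to\tau_{t,s}^\Psi A$ in $\D$. Another use of
(\ref{dominated}) gives the second claim of (ii). Finally, (iii) is the limit of
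(\ref{duhamel finite}) along $X=Y=\Lambda_L$, by
(\ref{bounded})--(\ref{convergence}) and dominated convergence.
\end{proof}

\section{Systems with Long-Range Interactions\label{sec long}}

\subsection{Long-Range Models}

Fix $\Lambda\in\mathcal{P}_f$ and $\vec\ell\in\mathbb{N}^d$, both arbitrary.
Let $\W_\Lambda$ be the space of all $\Psi\in\W_1$ such that $\Psi_Z=0$ whenever
$0\in Z\nsubseteq\Lambda$. It is finite-dimensional, because such a $\Psi$ is
determined by its terms with $0\in Z\subseteq\Lambda$. Denote by $\mathbb{S}$
its unit sphere and by $\mathbb{B}$ the closed unit ball of its dual.

As in \cite[Section 4.1]{BP}, a model $\m=(\Phi,\mathfrak{a})\in
\mathcal{M}_\Lambda$ consists of $\Phi\in\W^{\R}$ and of finite signed Borel
measures $\mathfrak{a}_n$ on $\mathbb{S}^n$, $n\in\mathbb{N}$, which are
invariant under
$(\Psi^{(1)},\ldots,\Psi^{(n)})\mapsto(\Psi^{(n)*},\ldots,\Psi^{(1)*})$ and
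satisfy
\[
\Vert\m\Vert_{\mathcal{M}}\doteq\Vert\Phi\Vert_{\W}+\sum_{n\in\mathbb{N}}
n^2\kappa^{n-1}|\mathfrak{a}_n|(\mathbb{S}^n)<\infty\ .
\]
The model is called translation-invariant if $\Phi\in\W_1$. For
$\eta\in\mathbb{B}$, put
\[
P^{\m}(\eta)\doteq\Phi+\sum_{n\in\mathbb{N}}\int_{\mathbb{S}^n}\sum_{k=1}^n
\Psi^{(k)}\prod_{j\neq k}\eta(\Psi^{(j)})\ \dd\mathfrak{a}_n\ .
\]
The $n$th term is a polynomial in $\eta$. On $\mathbb{B}$, this polynomial and
its differential are bounded by $n^2|\mathfrak{a}_n|(\mathbb{S}^n)$. As
$\kappa\geq1$, we conclude that
\begin{equation}
\m\mapsto P^{\m}\ \text{ is bounded and linear from }\mathcal{M}_\Lambda
\text{ to }C^1(\mathbb{B};\W)\ .  \label{C1}
\end{equation}

\subsection{Approximating Interactions}

The local energies and the energy density observable of $\Psi\in\W$ are
\[
U_L^\Psi\doteq\sum_{Z\subseteq\Lambda_L}\Psi_Z\ ,\qquad
\mathfrak{e}_{\Psi,\vec\ell}\doteq\frac{1}{\ell_1\cdots\ell_d}
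\sum_{x:\,0\leq x_j<\ell_j}\ \sum_{Z\ni x}\frac{\Psi_Z}{|Z|}\ .
\]
Since $\sum_{Z\ni x}\Vert\Psi_Z\Vert\leq\Vert\Psi\Vert_{\W}$, each state $\rho$
defines elements of $\mathbb{B}$, depending continuously on $\rho$, by
\[
\eta_\rho(\Psi)\doteq\rho(\mathfrak{e}_{\Psi,\vec\ell})\ ,\qquad
\eta_{\rho,L}(\Psi)\doteq|\Lambda_L|^{-1}\rho(U_L^\Psi)\ ,\qquad
\Psi\in\W_\Lambda\ .
\]
For $\Psi\in\W_\Lambda$, $\rho(U_L^\Psi)$ equals
$\sum_{x\in\Lambda_L}\sum_{Z\ni x}\rho(\Psi_Z)/|Z|$ up to a boundary term of
order $L^{d-1}$. If $\rho\in E_{\vec\ell}$, the inner sum is
$\vec\ell$-periodic in $x$, with mean value $\eta_\rho(\Psi)$. Thus,
\begin{equation}
\lim_{L\to\infty}\eta_{\rho,L}=\eta_\rho\ ,\qquad\rho\in E_{\vec\ell}\ .
\label{density}
\end{equation}

From now on, $\m\in C(\R;\mathcal{M}_\Lambda)$ is a time-dependent model. Its
approximating interaction \cite[Definition 6.3]{BP} is
\[
\bPhi(t,\rho)\doteq P^{\m(t)}(\eta_\rho)\ ,\qquad t\in\R,\ \rho\in E\ .
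\]
It is jointly continuous, by (\ref{C1}). It takes values in $\W^{\R}$, by the
symmetry of $\mathfrak{a}_n$ and because
$\eta_\rho(\Psi^*)=\overline{\eta_\rho(\Psi)}$.

Choose a basis $\Xi_1,\ldots,\Xi_N$ of $\W_\Lambda$, use the numbers
$\eta(\Xi_j)$ as coordinates on $\mathbb{B}$, and set
$e_j\doteq\mathfrak{e}_{\Xi_j,\vec\ell}\in\U_0$. The fundamental theorem of
calculus gives, for $\rho,\upsilon\in E$,
\begin{equation}
\bPhi(t,\upsilon)-\bPhi(t,\rho)=\sum_{j=1}^N(\upsilon-\rho)(e_j)\,
\Theta_j(t,\rho,\upsilon)\ ,  \label{hadamard}
\end{equation}
where $\Theta_j(t,\rho,\upsilon)\doteq\int_0^1\partial_jP^{\m(t)}
((1-\lambda)\eta_\rho+\lambda\eta_\upsilon)\,\dd\lambda$ is continuous from
$\R\times E^2$ to $\W$, again by (\ref{C1}).

\section{Continuous Functions on the State Space\label{sec functions}}

\subsection{Poisson Bracket and Classical Energies}

Let $\mathfrak{C}\doteq C(E;\mathbb{C})$ and $\hat A(\rho)\doteq\rho(A)$. The
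polynomials in the functions $\hat A$, $A\in\U_0$, form a $*$-subalgebra
$\mathfrak{C}_{\U_0}$, which is dense by the Stone-Weierstrass theorem. The
space $\mathfrak{Y}$ of continuously differentiable functions
\cite[Section 5.2]{BP} consists of those $f\in\mathfrak{C}$ for which there is
$\mathrm{D}f\in C(E;\U)$ with
\[
\lim_{\lambda\to0^+}\lambda^{-1}\left(f((1-\lambda)\rho+\lambda\upsilon)
-f(\rho)\right)=\upsilon(\mathrm{D}f(\rho))\ ,\qquad\rho,\upsilon\in E\ .
\]
The Poisson bracket of $f,g\in\mathfrak{Y}$ is
$\{f,g\}(\rho)\doteq\rho(i[\mathrm{D}f(\rho),\mathrm{D}g(\rho)])$.

Writing $\m(t)=(\Phi(t),\mathfrak{a}(t))$, the local classical energies
\cite[Definition 6.9]{BP} are
\[
\mathrm{h}_L^{\m(t)}(\rho)\doteq\rho(U_L^{\Phi(t)})+|\Lambda_L|
\sum_{n\in\mathbb{N}}\int_{\mathbb{S}^n}\prod_{j=1}^n
\eta_{\rho,L}(\Psi^{(j)})\ \dd\mathfrak{a}(t)_n\ .
\]
The bounds leading to (\ref{C1}) allow term-by-term differentiation. The
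derivative in the direction $\upsilon-\rho$ is $(\upsilon-\rho)(U_L^{\Psi^L})$,
where $\Psi^L\doteq P^{\m(t)}(\eta_{\rho,L})$ depends continuously on $\rho$. So,
$\mathrm{h}_L^{\m(t)}\in\mathfrak{Y}$ and
\begin{equation}
\{\mathrm{h}_L^{\m(t)},f\}(\rho)
=\rho\left(\delta_{\Lambda_L}^{\Psi^L}\mathrm{D}f(\rho)\right)\ ,\qquad
f\in\mathfrak{Y}\ .  \label{bracket}
\end{equation}

\subsection{Regular Functions}

\begin{definition}[Regular families and their slopes]\mbox{}\newline
A continuous family $(f_r)_{r\in I}\subseteq\mathfrak{C}$ is regular if there
is a continuous map $G:I\times E^2\to\D$, called a slope, such that
\[
f_r(\upsilon)-f_r(\rho)=(\upsilon-\rho)\left(G_r(\rho,\upsilon)\right)\ ,\qquad
r\in I,\ \rho,\upsilon\in E\ .
\]
We denote by $\mathfrak{R}$ the set of all $f\in\mathfrak{C}$ for which the
constant family $f_r=f$ is regular.
\end{definition}

Regular families form an algebra: if $G,H$ are slopes of $(f_r),(g_r)$, then
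$f_r(\upsilon)H_r(\rho,\upsilon)+g_r(\rho)G_r(\rho,\upsilon)$ is a slope of
$(f_rg_r)$. As $A\in\U_0$ is a slope of $\hat A$, we have
$\mathfrak{C}_{\U_0}\subseteq\mathfrak{R}$.

If $f\in\mathfrak{R}$ has the slope $G$, then the difference quotient defining
$\mathrm{D}f$ equals
$(\upsilon-\rho)(G(\rho,(1-\lambda)\rho+\lambda\upsilon))$. Therefore
$\mathfrak{R}\subseteq\mathfrak{Y}$, with
\begin{equation}
\mathrm{D}f(\rho)=G(\rho,\rho)-\rho(G(\rho,\rho))\mathbf{1}\ ,\qquad
\mathrm{D}f\in C(E;\D)\ .  \label{Df}
\end{equation}
We can thus define $\mathcal{L}_t:\mathfrak{R}\to\mathfrak{C}$ by
\[
\mathcal{L}_tf(\rho)\doteq\rho\left(\delta^{\bPhi(t,\rho)}\mathrm{D}f(\rho)
\right)\ .
\]
For $\rho\in E_{\vec\ell}$, the interactions $\Psi^L$ in (\ref{bracket})
converge to $\bPhi(t,\rho)$, by (\ref{density}). Now (\ref{convergence}) gives
\begin{equation}
\lim_{L\to\infty}\{\mathrm{h}_L^{\m(t)},f\}(\rho)=\mathcal{L}_tf(\rho)\ ,\qquad
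f\in\mathfrak{R},\ \rho\in E_{\vec\ell}\ .  \label{limit bracket}
\end{equation}

\section{The Classical Long-Range Dynamics\label{sec main}}

\subsection{The Self-Consistent Flow}

Let $\mathrm{Aut}(E)$ be the set of homeomorphisms of $E$, with the topology of
uniform convergence.

\begin{theorem}[Well-posedness of the self-consistency equations]
\label{thm flow}\mbox{}\newline
Let $\Lambda\in\mathcal{P}_f$, $\vec\ell\in\mathbb{N}^d$ and
$\m\in C(\R;\mathcal{M}_\Lambda)$. For each $s\in\R$ and $\rho\in E$, the
equation
\begin{equation}
\xi(t)=\rho\circ\tau_{t,s}^{\bPhi(\cdot,\xi(\cdot))}\ ,\qquad t\in\R\ ,
\label{self}
\end{equation}
has exactly one solution $\xi=\varpi(s,\cdot\,;\rho)$ in $C(\R;E)$. The maps
$\varpi(s,t)\doteq\varpi(s,t;\cdot)$ define an element
$\varpi\in C(\R^2;\mathrm{Aut}(E))$, and
$\varpi(s,t)=\varpi(r,t)\circ\varpi(s,r)$ for all $r,s,t\in\R$.
\end{theorem}

\subsection{Liouville's Equations}

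The classical dynamics is $V_{t,s}f\doteq f\circ\varpi(s,t)$,
$f\in\mathfrak{C}$.

\begin{theorem}[Forward and backward equations]\label{thm main}\mbox{}\newline
Under the assumptions of Theorem \ref{thm flow}, $(V_{t,s})_{s,t\in\R}$ is a
strongly continuous family of $*$-automorphisms of $\mathfrak{C}$ with
$V_{s,s}=\mathrm{id}$ and $V_{t,s}=V_{r,s}V_{t,r}$. For all
$f\in\mathfrak{C}_{\U_0}$ and $s,t\in\R$:\newline
\emph{(i)} $V_{t,s}f\in\mathfrak{R}\subseteq\mathfrak{Y}$ and, in the norm of
$\mathfrak{C}$,
\[
\partial_tV_{t,s}f=V_{t,s}\mathcal{L}_tf\ ,\qquad
\partial_sV_{t,s}f=-\mathcal{L}_sV_{t,s}f\ .
\]
\emph{(ii)} For every $\rho\in E_{\vec\ell}$,
\[
\partial_sV_{t,s}f(\rho)=-\lim_{L\to\infty}
\{\mathrm{h}_L^{\m(s)},V_{t,s}f\}(\rho)\ .
\]
\emph{(iii)} If the model is translation-invariant at all times then, for every
$\rho\in E_{\vec\ell}$,
\[
\partial_tV_{t,s}f(\rho)=\lim_{L\to\infty}
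V_{t,s}\left(\{\mathrm{h}_L^{\m(t)},f\}\right)(\rho)\ .
\]
\end{theorem}

\begin{remark}[Periodic states]\label{rem period}\mbox{}\newline
In \cite[Theorem 6.11]{BP}, (ii) and (iii) are written on the set
$\bigcup_{\vec\ell}E_{\vec\ell}$ of all periodic states, and the dependence of
the flow on $\vec\ell$ is not displayed. Since $\vec\ell$ is arbitrary, Theorem
\ref{thm main} covers every periodic state, the flow being built from any one
of its periods. This is the necessary reading: Section \ref{sec period} shows
that both identities can fail if $\vec\ell$ is not a period of the state.
\end{remark}

If the model is constant in time, uniqueness in (\ref{self}) gives
$V_{t,s}=V_{t-s,0}$. Each $\mathfrak{n}\in\mathcal{M}_\Lambda$ thus defines a
$C_0$-group on $\mathfrak{C}$, whose generator is denoted by
$\daleth^{\mathfrak{n}}$.

\begin{corollary}[Evolution equations in terms of generators]\label{cor}
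\mbox{}\newline
For $\m\in C(\R;\mathcal{M}_\Lambda)$, $f\in\mathfrak{C}_{\U_0}$ and
$s,t\in\R$, the function $V_{t,s}f$ lies in the domain of $\daleth^{\m(s)}$ and
\[
\partial_tV_{t,s}f=V_{t,s}\daleth^{\m(t)}f\ ,\qquad
\partial_sV_{t,s}f=-\daleth^{\m(s)}V_{t,s}f\ .
\]
If $\m$ is constant then, point-wise on $E_{\vec\ell}$,
$\partial_tV_{t,0}f=\lim_{L\to\infty}\{\mathrm{h}_L^{\m},V_{t,0}f\}$.
\end{corollary}

\section{Proofs of the Main Results\label{sec proofs}}

We solve (\ref{self}) by Picard iteration, with the interaction as the
unknown.\medskip

\begin{proof}[Proof of Theorem \ref{thm flow}]
Fix $I$ and let $M$ be the maximum of $\Vert\bPhi\Vert_{\W}$ on $I\times E$. By
Proposition \ref{prop short} (ii),
\[
\mathfrak{F}_{s,\rho}(\Psi)(t)\doteq\bPhi(t,\rho\circ\tau_{t,s}^\Psi)
\]
defines a continuous map $(s,\rho,\Psi)\mapsto\mathfrak{F}_{s,\rho}(\Psi)$ from
$I\times E\times\mathcal{C}_{I,M}$ to $\mathcal{C}_{I,M}$. Solutions to
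(\ref{self}) on $I$ correspond bijectively to fixed points of
$\mathfrak{F}_{s,\rho}$, through $\Psi(t)=\bPhi(t,\xi(t))$ and
$\xi(t)=\rho\circ\tau_{t,s}^\Psi$. The maps $\Theta_j$ are bounded on
$I\times E^2$, and the elements $\tau_{t,r}^\Psi e_j$ are uniformly bounded in
$\D$. Hence (\ref{hadamard}), (\ref{duhamel}) and (\ref{bounded}) give
\[
\Vert\mathfrak{F}_{s,\rho}(\tilde\Psi)(t)-\mathfrak{F}_{s,\rho}(\Psi)(t)
\Vert_{\W}\leq C\left\vert\int_s^t\Vert\tilde\Psi(r)-\Psi(r)\Vert_{\W}\,\dd r
\right\vert
\]
with $C$ independent of $s,t,\rho,\Psi,\tilde\Psi$. By induction, the range of
$\mathfrak{F}_{s,\rho}^n$ has diameter at most $2M(C|I|)^n/n!$. So,
$\mathfrak{F}_{s,\rho}$ has a unique fixed point $\Psi_{s,\rho}$. It is
continuous in $(s,\rho)$, being the uniform limit of
$\mathfrak{F}_{s,\rho}^n(0)$.

By uniqueness, the solutions on different intervals agree, and they define a
continuous map $\varpi:\R^2\times E\to E$. If $\xi$ solves (\ref{self}) then,
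by the cocycle identity,
$\xi(t)=\xi(r)\circ\tau_{t,r}^{\bPhi(\cdot,\xi(\cdot))}$. This is (\ref{self})
with the initial data $(r,\xi(r))$, whence
$\varpi(s,t)=\varpi(r,t)\circ\varpi(s,r)$. In particular, $\varpi(t,s)$ is a
continuous inverse of $\varpi(s,t)$. Since $E$ is compact, joint continuity
yields $\varpi\in C(\R^2;\mathrm{Aut}(E))$.
\end{proof}

Theorem \ref{thm main} needs two lemmata. In both, we abbreviate
$\rho_t\doteq\varpi(s,t;\rho)$ and $\upsilon_t\doteq\varpi(s,t;\upsilon)$.

\begin{lemma}[Regularity of evolved polynomials]\label{lem regular}
\mbox{}\newline
For $f\in\mathfrak{C}_{\U_0}$ and $t\in I$, the family $(V_{t,s}f)_{s\in I}$ is
regular.
\end{lemma}

\begin{proof}
The family is continuous, by Theorem \ref{thm flow}. Since regular families
form an algebra, it suffices to find a slope when $f=\hat A$ with $A\in\U_0$.
Put $e_0\doteq A$ and $\Theta_0\doteq0$, and write $\tau$ for
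$\tau^{\Psi_{s,\rho}}$. For $0\leq j\leq N$,
\[
z_j(t)\doteq(\upsilon_t-\rho_t)(e_j)=(\upsilon-\rho)(\tau_{t,s}e_j)
+\upsilon\left(\tau_{t,s}^{\Psi_{s,\upsilon}}e_j-\tau_{t,s}e_j\right)\ .
\]
Inserting (\ref{duhamel}) and then (\ref{hadamard}) in the last term, we obtain
\begin{equation}
z_j(t)=(\upsilon-\rho)(\tau_{t,s}e_j)+\sum_{k=0}^N\int_s^tK_{jk}(t,r)z_k(r)\,
\dd r\ ,  \label{volterra}
\end{equation}
where
\[
K_{jk}(t,r)\doteq\upsilon_r\left(\delta^{\Theta_k(r,\rho_r,\upsilon_r)}
\tau_{t,r}e_j\right)\in\mathbb{C}\ .
\]
By (\ref{bounded}) and Proposition \ref{prop short} (ii), this kernel is
continuous in all its variables $(t,r,s,\rho,\upsilon)\in I^3\times E^2$, and
hence bounded.

Let $\mathcal{K}$ be the integral operator in (\ref{volterra}). For
$\mathcal{X}=\mathbb{C}$ as well as $\mathcal{X}=\D$, it acts on the Banach
space $C(I^2\times E^2;\mathcal{X}^{N+1})$ of functions of
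$(t,s,\rho,\upsilon)$, with $\Vert\mathcal{K}^n\Vert\leq C^n/n!$ for some
constant $C$. So, $1-\mathcal{K}$ is invertible on both spaces. By Proposition
\ref{prop short} (ii), we can define
\[
G\doteq(1-\mathcal{K})^{-1}\left((\tau_{t,s}e_j)_{j=0}^N\right)
\in C(I^2\times E^2;\D^{N+1})\ .
\]
The kernel is scalar, so $((\upsilon-\rho)(G_j))_j$ solves (\ref{volterra}) and
must equal $z$. Since $z_0(t)=V_{t,s}f(\upsilon)-V_{t,s}f(\rho)$, the component
$G_0$ is the required slope.
\end{proof}

\begin{lemma}[Differentiation along the flow]\label{lem chain}\mbox{}\newline
If $(f_r)_{r\in I}$ is regular and $s$ is an interior point of $I$ then, in the
norm of $\mathfrak{C}$,
\[
\lim_{r\to s}\frac{V_{r,s}f_r-f_r}{r-s}=\mathcal{L}_sf_s\ .
\]
\end{lemma}

\begin{proof}
Let $G$ be a slope. We apply (\ref{duhamel}), with $\Psi=0$ and
$\tilde\Psi=\Psi_{s,\rho}$, to the element $G_r(\rho,\rho_r)\in\D$:
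\[
f_r(\rho_r)-f_r(\rho)=(\rho_r-\rho)\left(G_r(\rho,\rho_r)\right)
=\int_s^r\rho_u\left(\delta^{\bPhi(u,\rho_u)}G_r(\rho,\rho_r)\right)\dd u\ .
\]
By (\ref{bounded}), the integrand is continuous in $(u,r,\rho)$ on the compact
set $I^2\times E$, hence uniformly continuous. At $u=r=s$ it equals
$\mathcal{L}_sf_s(\rho)$, by (\ref{Df}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The first sentence restates Theorem \ref{thm flow} in terms of functions on the
compact space $E$. Choose $I$ with $s,t$ in its interior. By Lemma
\ref{lem regular}, the family $f_r\doteq V_{t,r}f$ is regular. In particular,
$V_{t,s}f\in\mathfrak{R}$. The cocycle identity gives
\[
V_{r,s}f-V_{t,s}f=V_{t,s}(V_{r,t}f-f)\ ,\qquad
V_{t,r}f-V_{t,s}f=-(V_{r,s}f_r-f_r)\ .
\]
Divide the first equality by $r-t$ and the second by $r-s$. Lemma
\ref{lem chain}, applied respectively to the constant family $f$ and to
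$(f_r)$, proves (i).

Assertion (ii) follows from (i) and (\ref{limit bracket}) for the function
$V_{t,s}f\in\mathfrak{R}$. If the model is translation-invariant, then $\bPhi$
takes values in $\W_1$, so that
$\varpi(s,t)$ maps $E_{\vec\ell}$ to itself, by Proposition \ref{prop short}
(i). Assertion (iii) then follows from (i) and (\ref{limit bracket}) at the
state $\varpi(s,t;\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Lemma \ref{lem chain} to constant families and to the constant model
$\m(s)$. It shows that $\daleth^{\m(s)}$ extends
$\mathcal{L}_s:\mathfrak{R}\to\mathfrak{C}$, for every $s\in\R$. The two
equations are therefore those of Theorem \ref{thm main} (i). The last claim is
Theorem \ref{thm main} (ii) combined with $V_{t,s}=V_{t-s,0}$.
\end{proof}

\section{On the Choice of the Period\label{sec period}}

This appendix only serves to justify Remark \ref{rem period}. Take spinless
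fermions with $d=1$ and $\vec\ell=1$. Let $\Psi$ be the on-site interaction
$\Psi_{\{x\}}=a_x^*a_x$. Consider the constant model whose only non-zero
component is $\mathfrak{a}_2$, equal to half the Dirac measure at
$(\Psi,\Psi)$. Then $P^{\m}(\eta)=\eta(\Psi)\Psi$, and $A\doteq a_0a_1$
satisfies $\delta^\Psi A=-2iA$.

Let $\rho$ be the $3$-periodic product state \cite[Theorem 11.2]{AM} whose
restriction to the cell $\{0,1,2\}$ is given by the even vector
$(\Omega+a_1^*a_0^*\Omega)/\sqrt2$, where $\Omega$ is the vacuum. Then
$\rho(A)=\eta_\rho(\Psi)=1/2$, whereas $\eta_{\rho,L}(\Psi)\to1/3$.
Consequently,
\[
\mathcal{L}_t\hat A(\rho)=-\frac i2\ ,\qquad
\lim_{L\to\infty}\{\mathrm{h}_L^{\m},\hat A\}(\rho)=-\frac i3\ .
\]
By Theorem \ref{thm main} (i), the identities in (ii) and (iii) fail at $s=t$
for this state and the flow built with $\vec\ell=1$. They hold for the flow
built with $\vec\ell=3$.

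\begin{thebibliography}{99}

\bibitem{Haag} R. Haag, The mathematical structure of the
Bardeen-Cooper-Schrieffer model, \textit{Nuovo Cimento} \textbf{25} (1962)
287--299.

\bibitem{HL} K. Hepp and E.H. Lieb, Phase transitions in reservoir-driven open
systems with applications to lasers and superconductors, \textit{Helv. Phys.
Acta} \textbf{46} (1973) 573--603.

\bibitem{Bona} P. B\'{o}na, The dynamics of a class of quantum mean-field
theories, \textit{J. Math. Phys.} \textbf{29} (1988) 2223--2235.

\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, Classical dynamics generated
by long-range interactions for lattice fermions and quantum spins, \textit{J.
Math. Anal. Appl.} \textbf{493} (2021). Statement numbers refer to
arXiv:2009.05315.

\bibitem{BPq} J.-B. Bru and W. de Siqueira Pedra, Quantum dynamics generated by
long-range interactions for lattice fermions and quantum spins, \textit{J.
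Math. Anal. Appl.} \textbf{493} (2021), arXiv:2009.05320.

\bibitem{BP0} J.-B. Bru and W. de Siqueira Pedra, Classical dynamics from
self-consistency equations in quantum mechanics -- extended version,
arXiv:2009.04969.

\bibitem{BPLR} J.-B. Bru and W. de Siqueira Pedra, \textit{Lieb-Robinson Bounds
for Multi-Commutators and Applications to Response Theory}, Springer, 2017,
arXiv:1702.08869.

\bibitem{Liggett} T.M. Liggett, \textit{Interacting Particle Systems},
Springer, 1985.

\bibitem{Matsui} T. Matsui, Markov semigroups on UHF algebras, \textit{Rev.
Math. Phys.} \textbf{5} (1993) 587--600.

\bibitem{MZ} A.W. Majewski and B. Zegarlinski, Quantum stochastic dynamics I:
Spin systems on a lattice, \textit{Math. Phys. Electron. J.} \textbf{1} (1995).

\bibitem{AM} H. Araki and H. Moriya, Equilibrium statistical mechanics of
fermion lattice systems, \textit{Rev. Math. Phys.} \textbf{15} (2003) 93--198.

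\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, Lieb-Robinson bounds, the
spectral flow, and stability of the spectral gap for lattice fermion systems,
\textit{Contemp. Math.} \textbf{717} (2018) 93--115, arXiv:1705.08553.

\bibitem{TWW} S. Teufel, M. Wesle and T. Wessel, Dynamics generated by
spatially growing derivations on quasi-local algebras, arXiv:2511.02941.

\bibitem{Hartman} P. Hartman, \textit{Ordinary Differential Equations}, Wiley,
1964.

\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer, Mean-field stochastic
differential equations and associated PDEs, \textit{Ann. Probab.} \textbf{45}
(2017) 824--878.

\end{thebibliography}

\end{document}
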